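# An elementary proof of the 15/8 density theorem for Maass forms of prime level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čech, Devin, Fiorilli, Matomäki and Södergren proved the Katz–Sarnak prediction for the one-level density of Maass newforms of prime level, for test functions with Fourier support in $(-15/8,15/8)$. We give a shorter proof. After the trace formula, the main estimate needs only the Cauchy–Schwarz inequality, geometric series, the divisor bound and one convolution identity. No Dirichlet characters, moment estimates or zero-density estimates are used.

## 1. Introduction

### The theorem

Write $e(u)=e^{2\pi iu}$ and $\widehat\phi(u)=\int\phi(v)e(-uv)\,dv$. For $N$ prime or $N=1$, let $B^*(N)$ be the set of Hecke–Maass newforms of level $N$ with trivial nebentypus, normalized by
$$f(x+iy)=\sqrt y\sum_{n\ne0}\rho_f(n)K_{it_f}(2\pi|n|y)e(nx),\qquad \rho_f(1)=1.$$
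For $n\ge1$, $\rho_f(n)$ is the Hecke eigenvalue $\lambda_f(n)$.

Fix $A\ge1$ and $\delta>0$. Let $h$ be even, holomorphic and $O((1+|t|)^{-2-\delta})$ on the strip $|\Im t|\le A$. Assume that $h$ is nonnegative on $\mathbb R$ and not identically zero. For $f\in B^*(N)$ put
$$w_f=\frac{h(t_f)}{\|f\|_N^2\cosh\pi t_f},\qquad \|f\|_N^2=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2\,\frac{dx\,dy}{y^2}.$$
With $\frac12+i\gamma_f$ running over the nontrivial zeros of $L(s,f)$, the one-level density is
$$\mathcal D^*(\phi,h;N)=\frac1{\Omega^*}\sum_{f\in B^*(N)}w_f\sum_{\gamma_f}\phi\Big(\gamma_f\frac{\log N}{2\pi}\Big),\qquad \Omega^*=\sum_{f\in B^*(N)}w_f .$$

**Theorem.** *Let $\phi$ be an even Schwartz function with $\operatorname{supp}\widehat\phi\subset(-\frac{15}8,\frac{15}8)$. As $N\to\infty$ through the primes,*
$$\mathcal D^*(\phi,h;N)=\widehat\phi(0)+\tfrac12\phi(0)+O_{\phi,h}\Big(\frac1{\log N}\Big).$$

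The main term is $\int W(O)\phi$ with $W(O)=1+\frac12\delta_0$. So this contains Theorem 1.1 of [CDFMS], which is stated for $A>13$ with error $o(1)$.

### Previous results

Following Iwaniec, Luo and Sarnak [ILS], Alpoge et al. [AAILMZ] obtained the support $(-\frac32,\frac32)$. For holomorphic forms of weight 2, Devin, Fiorilli and Södergren [DFS] reached $1+\frac{\sqrt3}2$ by zero-density estimates. The value $\frac{15}8$ is due to Čech, Devin, Fiorilli, Matomäki and Södergren [CDFMS]. Theirs is the simplest complete proof that I know in the literature.

In November 2026 Alpöge announced a proof of the Riemann hypothesis whose method also gives GRH for Dirichlet $L$-functions. Liu [Liu] gives a written account, following Sernau's Lean version. Granting that result, the conditional Theorem 1.3 of [CDFMS] gives the larger support $(-2,2)$. That route rests on the whole proof of GRH, and none of it is used here.

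### What is new

The contribution is the proof, not the range of support. The Theorem follows by standard steps from one estimate for the Kloosterman sums
$$S(n,1;c)=\sum_{\substack{a\bmod c\\(a,c)=1}}e\Big(\frac{an+\bar a}c\Big).$$

**Proposition.** *Let $c\ge1$ be an integer and let $x\ge2$. Let $F\in C^2[0,\infty)$ satisfy $|F''|\le1$ and $F(v)=0$ for $v\ge\log x$. Then, for every $\varepsilon>0$,*
$$\sum_{(n,c)=1}\Lambda(n)S(n,1;c)F(\log n)\ll_\varepsilon(cx)^\varepsilon\big(x+c^{1/2}x^{4/5}+cx^{1/2}\big).$$

The application needs this to be smaller than $c^2$, which holds for $x$ a little below $c^{15/8}$. Section 2 proves the Proposition from scratch. It replaces the following steps of [CDFMS].

| In [CDFMS] | Here |
|---|---|
| Expansion in characters, Gauss sums, reduction to primitive characters | The definition of $S(n,1;c)$ |
| Mellin inversion and bounds for the transform | Integrating $F''$ twice |
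| Heath-Brown's identity of order 20, forty dyadic variables, a partition lemma | One identity with seven terms and no dyadic decomposition |
| Perron's formula, the convexity bound, the fourth moment of Dirichlet $L$-functions | Two geometric series and the divisor bound |

The ingredients have antecedents.

- Lemma 1 is classical.
- For prime $c$, Lemma 2 is essentially a theorem of Shparlinski and Zhang [SZ]. We adapt their argument to all moduli.
- For prime $c$ and $x\le c$, that bound was applied to sums over primes in [BFKMM], following the strategy of [FKM].
- Our identity is Vaughan's [V] with one factor squared, in the spirit of Heath-Brown [HB].
- The bilinear range $[x^{2/5},x^{3/5}]$ is the one used in [CDFMS].

Section 3 deduces the Theorem along the usual lines of [ILS, AAILMZ, CDFMS]. No lemma of [CDFMS] or [DFS] is assumed.

## 2. Proof of the Proposition

A star on a sum means that all its variables are coprime to $c$. For $(n,c)=1$, the substitution $a\mapsto a\bar n$ gives
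$$S(mn,1;c)=\sideset{}{^*}\sum_{a\bmod c}e\Big(\frac{am}c\Big)e\Big(\frac{\bar an}c\Big).\tag{1}$$

### 2.1. Two sums over rectangles

**Lemma 1.** *For $U,V\ge1$ and any complex numbers $\alpha(r),\beta(s)$,*
$$\Big|\sideset{}{^*}\sum_{r\le U,\ s\le V}\alpha(r)\beta(s)S(rs,1;c)\Big|^2\le(U+c)(V+c)\sum_{r\le U}|\alpha(r)|^2\sum_{s\le V}|\beta(s)|^2.$$

*Proof.* Insert (1) and apply Cauchy–Schwarz in $a$. By Parseval's identity and Cauchy–Schwarz again,
$$\sum_{a\bmod c}\Big|\sideset{}{^*}\sum_{r\le U}\alpha(r)e\Big(\frac{ar}c\Big)\Big|^2=c\sum_{b\bmod c}\Big|\sideset{}{^*}\sum_{\substack{r\le U\\r\equiv b\ (c)}}\alpha(r)\Big|^2\le(U+c)\sum_{r\le U}|\alpha(r)|^2.$$
The factor containing $\beta$ is treated in the same way. ∎

**Lemma 2.** *For $U,V\ge1$ and $(m,c)=1$,*
$$\sideset{}{^*}\sum_{r\le U,\ s\le V}S(mrs,1;c)\ll_\varepsilon c^\varepsilon(UV+c).$$

*Proof.* Apply (1) to the factors $mr$ and $s$. Remove the coprimality conditions on $r$ and $s$ by Möbius inversion:
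$$\sideset{}{^*}\sum_{r\le U}e(br/c)=\sum_{q\mid c}\mu(c/q)\sum_{r\le Uq/c}e(br/q).$$
By the divisor bound, it suffices to estimate, for each pair of divisors $q_1,q_2$ of $c$,
$$T=\sideset{}{^*}\sum_{a\bmod c}\Big|\sum_{r\le Uq_1/c}e\Big(\frac{amr}{q_1}\Big)\Big|\,\Big|\sum_{s\le Vq_2/c}e\Big(\frac{\bar as}{q_2}\Big)\Big|.$$
Trivially $T\le q_1q_2UV/c$. This is enough if $q_1=1$ or $q_2=1$.

Otherwise, let $k$ be the residue of $am$ modulo $q_1$ in $(-q_1/2,q_1/2]$, and let $l$ be the residue of $\bar a$ modulo $q_2$ in $(-q_2/2,q_2/2]$. Both are nonzero. The two geometric series are bounded by their lengths, and also by $q_1/|k|$ and $q_2/|l|$. So the term indexed by $a$ is at most
$$q_1q_2\min\Big(\frac{UV}{c^2},\frac1{|kl|}\Big).$$

Put $d=\gcd(q_1,q_2)$. Then $kl\equiv m\pmod d$. The pair $(k,l)$ determines $a$ modulo $q_1q_2/d$, so it arises from at most $cd/(q_1q_2)$ classes $a\bmod c$. Grouping the terms according to $j=kl$ gives
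$$T\le cd\sum_{\substack{0<|j|\le c^2\\ j\equiv m\ (d)}}2\tau(|j|)\min\Big(\frac{UV}{c^2},\frac1{|j|}\Big).$$
At most two of these $j$ have $|j|<d$, and the others satisfy $\sum1/|j|\ll(\log2c)/d$. Hence $T\ll c^\varepsilon(dUV/c+c)$. Since $d\le c$, the lemma follows. ∎

### 2.2. Two kinds of convolution

Write $X\lesssim Y$ if $X\ll_\varepsilon(cx)^\varepsilon Y$ for every $\varepsilon>0$. All arithmetic functions in the rest of this section are $O_\varepsilon(n^\varepsilon)$, uniformly in $x$ and $c$. By the divisor bound, Dirichlet convolution preserves this property.

Call an arithmetic function $\theta$ *good* if
$$\sideset{}{^*}\sum_n\theta(n)S(n,1;c)F(\log n)\lesssim Z:=x+c^{1/2}x^{4/5}+cx^{1/2}.$$
We must show that $\Lambda$ is good.

The weight $F$ is removed by the formula
$$F(\log mrs)=\int_r^\infty\!\!\int_s^\infty F''(\log mUV)\,\frac{dV}V\frac{dU}U.$$
It shows that, for any numbers $b(r,s)$ and any $1\le m\le x$,
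$$\Big|\sum_{r,s\ge1}b(r,s)F(\log mrs)\Big|\le(\log x)^2\sup_{\substack{U,V\ge1\\UV\le x/m}}\Big|\sum_{r\le U,\ s\le V}b(r,s)\Big|.\tag{2}$$

Put $y=x^{1/5}$. Split each arithmetic function as $\alpha=\alpha^\flat+\alpha^\sharp$, where $\alpha^\flat$ is supported on $n\le y^2$ and $\alpha^\sharp$ on $n>y^2$. Let $\mathbf 1$ be the constant function 1. Let $\iota$ be the indicator function of $n=1$, which is the identity for convolution.

**Lemma 3.**

(a) *The function $\alpha^\sharp*\beta$ is good if $\alpha$ is supported on $[1,y^3]$, or if $\beta=\beta^\sharp$.*

(b) *The function $\alpha*\xi_1*\xi_2$ is good if $\alpha$ is supported on $[1,y^3]$ and $\xi_1,\xi_2\in\{\iota,\mathbf 1,\log\}$.*

*Proof.* (a) By (2) with $m=1$, it suffices to bound
$$\sideset{}{^*}\sum_{r\le U,\ s\le V}\alpha^\sharp(r)\beta(s)S(rs,1;c)\qquad\text{for }UV\le x=y^5 .$$
This sum vanishes unless $U>y^2$, so we may assume $V\le y^3$. We may also assume $U\le y^3$: in the first case replace $U$ by $\min(U,y^3)$, and in the second case use symmetry. By Lemma 1 the sum is
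$$\lesssim\big(UV(U+c)(V+c)\big)^{1/2}\le x^{1/2}(x+2cy^3+c^2)^{1/2}\ll Z.$$

(b) By (a), $\alpha^\sharp*(\xi_1*\xi_2)$ is good. The functions $\xi_i$ are monotone and $O(\log x)$ on the integers of $[1,x]$. By partial summation in $r$ and in $s$, Lemma 2 therefore holds for $U,V\le x$ with the weight $\xi_1(r)\xi_2(s)$ inserted, at the cost of a factor $O(\log^2x)$. Together with (2), this gives
$$\sideset{}{^*}\sum_{m\le y^2}\alpha(m)\sideset{}{^*}\sum_{r,s}\xi_1(r)\xi_2(s)S(mrs,1;c)F(\log mrs)\lesssim\sum_{m\le y^2}\Big(\frac xm+c\Big)\lesssim x+cx^{2/5}\le Z.$$
So $\alpha^\flat*\xi_1*\xi_2$ is good too. ∎

### 2.3. The identity

Let $M$ be the Möbius function restricted to $n\le y$, and put
$$E=\iota-M*\mathbf 1,\qquad P=\Lambda^\flat*M.$$
The function $E$ vanishes on $[1,y]$, so $E*E$ vanishes on $[1,y^2]$. We have
$$\iota-E*E=\mathbf 1*(2M-M*M*\mathbf 1),\qquad \Lambda^\sharp*\mathbf 1=\log-\Lambda^\flat*\mathbf 1.$$
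Therefore
$$\Lambda^\sharp-\Lambda^\sharp*E*E=(\log-\Lambda^\flat*\mathbf 1)*(2M-M*M*\mathbf 1).$$
Expand the right side, and split $P=P^\sharp+P^\flat$ in the term $P*M*\mathbf 1*\mathbf 1$. This gives
$$\begin{aligned}\Lambda={}&\Lambda^\sharp*(E*E)+P^\sharp*(M*\mathbf 1*\mathbf 1)\\&+\Lambda^\flat+2M*\log-(M*M)*\mathbf 1*\log-2P*\mathbf 1+(P^\flat*M)*\mathbf 1*\mathbf 1.\end{aligned}$$
Each of $\Lambda^\flat$, $M$, $M*M$, $P$ and $P^\flat*M$ is supported on $[1,y^3]$. So the two terms on the first line are good by Lemma 3(a), and the five on the second line are good by Lemma 3(b). This proves the Proposition. ∎

## 3. Proof of the Theorem

Implied constants may now depend on $\phi$, $h$ and $\varepsilon$. Choose $\sigma\in(1,\frac{15}8)$ with $\operatorname{supp}\widehat\phi\subset[-\sigma,\sigma]$. Put $\mathcal L=\log N$ and $x=N^\sigma$.

### 3.1. Standard facts

Besides newform theory and Mertens' estimate, we quote the following results.

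**Weil's bound** [IK, Corollary 11.12]. We have $|S(n,1;c)|\le\tau(c)c^{1/2}$.

**Local bounds** [KS]. The local roots of $L(s,f)$ satisfy $|\alpha_f(p)|,|\beta_f(p)|\le p^{7/64}$. The parameter $t_f$ is either real, or purely imaginary with $|t_f|\le7/64$.

**The Rankin–Selberg bound** [I1, Lemma 1], [DFI, Proposition 19.6]. For $g\in B^*(1)$ and $X\ge1$,
$$\sum_{n\le X}|\lambda_g(n)|^2\ll_\varepsilon X^{1+\varepsilon}(1+|t_g|)^\varepsilon.\tag{3}$$

**The explicit formula** [RS, Proposition 2.1]. For $f\in B^*(N)$, with the gamma factors estimated by Stirling's formula,
$$\sum_{\gamma_f}\phi\Big(\frac{\gamma_f\mathcal L}{2\pi}\Big)=\widehat\phi(0)-\frac2{\mathcal L}\sum_p\sum_{\nu\ge1}\frac{(\alpha_f(p)^\nu+\beta_f(p)^\nu)\log p}{p^{\nu/2}}\,\widehat\phi\Big(\frac{\nu\log p}{\mathcal L}\Big)+O\Big(\frac{\log(2+|t_f|)}{\mathcal L}\Big).\tag{4}$$

**The Kuznetsov formula** [I2, Theorem 9.3], [IK, Theorem 16.3]; see [KL, Theorem 7.14] for the explicit Eisenstein term. Let $N$ be prime, let $n\ge1$ with $N\nmid n$, and let $u$ run over an orthonormal basis of Maass cusp forms for $\Gamma_0(N)$. Then
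$$\begin{aligned}\sum_u\frac{h(t_u)\rho_u(n)\overline{\rho_u(1)}}{\cosh\pi t_u}&+\frac{N+1}\pi\int_{\mathbb R}\frac{h(t)\sum_{ab=n}(a/b)^{it}}{|(N^{1+2it}-1)\zeta(1+2it)|^2}\,dt\\&=\iota(n)\Omega_0+\sum_{N\mid c}\frac{S(n,1;c)}cH\Big(\frac{4\pi\sqrt n}c\Big),\end{aligned}\tag{5}$$
where
$$\Omega_0=\frac1{\pi^2}\int_{\mathbb R}t\tanh(\pi t)h(t)\,dt>0,\qquad H(z)=\frac{2i}\pi\int_{\mathbb R}J_{2it}(z)\frac{t\,h(t)}{\cosh\pi t}\,dt.$$
By the classical bound $1/\zeta(1+it)\ll\log^7(2+|t|)$, the Eisenstein term in (5) is $O(\tau(n)/N)$.

### 3.2. The Bessel transform

**Lemma 4.** *Let $D=z\,\frac d{dz}$. Then $H\in C^2(0,4\pi]$, and $D^jH(z)\ll z$ there for $j=0,1,2$.*

*Proof.* Let $0<z\le4\pi$ and $0\le\Re\nu\le2$. Since $|\Gamma(\nu+k+1)|\ge|\Gamma(\nu+1)|$ for integers $k\ge0$, the power series of $J_\nu$ gives
$$D^jJ_\nu(z)\ll\frac{(1+|\nu|)^jz^{\Re\nu}}{|\Gamma(\nu+1)|}.$$
For $t=v-i\eta$ with $v$ real and $0\le\eta\le1$, Stirling's formula then gives
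$$D^jJ_{2it}(z)\ll z^{2\eta}(1+|v|)^{j-1/2-2\eta}e^{\pi|v|}.$$
The case $j=0$ allows us to move the contour defining $H$ to $\Im t=-1$. The only pole crossed is at $t=-i/2$. It contributes a constant multiple of $J_1(z)$, and $D^jJ_1(z)\ll z$.

On the new line, $D^j$ applied to the integrand is $O(z^2(1+|v|)^{-3/2})$ for $j\le2$. So we may differentiate twice under the integral sign, and the integral contributes $O(z^2)$. ∎

### 3.3. Averages over newforms

Apply (5) with $n=1$ and with $h$ replaced by $h_0(t)=(t^2+4A^2)^{-1-\delta/4}$. This function satisfies our hypotheses with $\delta/2$ in place of $\delta$. Every term on the left of (5) is then nonnegative. The right side is $O(1)$, by Weil's bound and Lemma 4.

On the spectrum we have $|h(t)|(1+|t|)^{\delta/2}\ll h_0(t)$. Keeping only the newforms, or taking $N=2$ and keeping only the forms of level one, we obtain
$$\sum_{f\in B^*(N)}|w_f|(1+|t_f|)^{\delta/2}\ll1,\qquad\sum_{g\in B^*(1)}|w_g|(1+|t_g|)^{\delta/2}\ll1.\tag{6}$$

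The space of oldforms is the orthogonal sum, over $g\in B^*(1)$, of the planes spanned by $g$ and $g_N(z)=g(Nz)$. The Fricke involution exchanges $g$ and $g_N$. The trace of $g_N$ to level one is
$$g(Nz)+\sum_{b\bmod N}g\Big(\frac{z+b}N\Big)=\sqrt N\lambda_g(N)g(z).$$
Hence
$$\|g_N\|_N^2=\|g\|_N^2=(N+1)\|g\|_1^2,\qquad\langle g_N,g\rangle_N=\kappa_g\|g\|_N^2,\qquad\kappa_g=\frac{\sqrt N\lambda_g(N)}{N+1}.$$
By the local bounds, $|\kappa_g|\le\frac12$ for all $g$ once $N$ is large.

Use the orthogonal basis $g,\ g_N-\kappa_gg$ of this plane. For $N\nmid n$ the $n$th coefficient of $g_N$ vanishes, so the plane contributes
$$\frac{w_g\lambda_g(n)}{(N+1)(1-\kappa_g^2)}$$
to (5). Thus, for $N\nmid n$,
$$\sum_{f\in B^*(N)}w_f\lambda_f(n)=\iota(n)\Omega_0+\sum_{N\mid c}\frac{S(n,1;c)}cH\Big(\frac{4\pi\sqrt n}c\Big)+O\Big(\frac{R(n)}N\Big),\tag{7}$$
where $R(n)=\tau(n)+\sum_{g\in B^*(1)}|w_g\lambda_g(n)|$. By (3), (6) and Cauchy–Schwarz,
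$$\sum_{n\le X}R(n)\ll X^{1+\varepsilon}.\tag{8}$$
Taking $n=1$ in (7), and using Weil's bound and Lemma 4, gives $\Omega^*=\Omega_0+O(1/N)$.

### 3.4. Reduction to Kloosterman sums

For $p\ne N$ we have $\alpha_f(p)^\nu+\beta_f(p)^\nu=\lambda_f(p^\nu)-\lambda_f(p^{\nu-2})$, where the last term is absent if $\nu=1$. Insert this in (4).

By the local bounds, the prime $p=N$ and the terms $\lambda_f(p^{\nu-2})$ with $\nu\ge3$ contribute $O(1/\mathcal L)$. By Mertens' estimate, the terms $\lambda_f(p^{\nu-2})$ with $\nu=2$ contribute
$$\frac2{\mathcal L}\sum_{p\ne N}\frac{\log p}p\,\widehat\phi\Big(\frac{2\log p}{\mathcal L}\Big)=\frac{\phi(0)}2+O\Big(\frac1{\mathcal L}\Big).$$
Average over $f$, using (6) for the error terms. We get
$$\mathcal D^*(\phi,h;N)=\widehat\phi(0)+\frac{\phi(0)}2-\frac{2\mathcal P}{\Omega^*\mathcal L}+O\Big(\frac1{\mathcal L}\Big),$$
where
$$\mathcal P=\sum_{N\nmid n}\frac{\Lambda(n)}{\sqrt n}\,\widehat\phi\Big(\frac{\log n}{\mathcal L}\Big)\sum_{f\in B^*(N)}w_f\lambda_f(n).$$
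It remains to show that $\mathcal P\ll1$. By (7), (8) and partial summation,
$$\mathcal P=\sum_{N\mid c}\frac{K_c}{c^2}+O\Big(\frac{x^{1/2+\varepsilon}}N\Big),\qquad K_c=\sum_{N\nmid n}\Lambda(n)S(n,1;c)F_c(\log n),$$
with
$$F_c(v)=c\,e^{-v/2}H\Big(\frac{4\pi e^{v/2}}c\Big)\widehat\phi\Big(\frac v{\mathcal L}\Big).$$
The function $F_c$ vanishes for $v\ge\log x$. For $0\le v\le2\mathcal L$ the argument of $H$ is at most $4\pi$, since $c\ge N$. By Lemma 4, $F_c\in C^2[0,\infty)$ and $F_c,F_c''\ll1$, uniformly in $c$ and $N$.

### 3.5. Conclusion

For $c>N^2$, Weil's bound gives $K_c\ll xc^{1/2+\varepsilon}$. These moduli contribute $O(xN^{-2+2\varepsilon})$ to $\mathcal P$.

For $c\le N^2$, the prime powers $n$ with $(n,c)>1$ contribute $O(c\,\tau(c)\log x)$ to $K_c$, by the trivial bound $|S(n,1;c)|\le c$. The Proposition bounds the remaining terms, so
$$K_c\ll N^\varepsilon\big(x+c^{1/2}x^{4/5}+cx^{1/2}\big).$$
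Summing over the multiples $c$ of $N$, we find
$$\mathcal P\ll N^{2\varepsilon}\Big(\frac x{N^2}+\frac{x^{4/5}}{N^{3/2}}+\frac{x^{1/2}}N\Big)=N^{2\varepsilon}\Big(N^{\sigma-2}+N^{\frac45(\sigma-\frac{15}8)}+N^{\frac\sigma2-1}\Big).$$
Since $\sigma<\frac{15}8$, this tends to zero when $\varepsilon$ is small enough. The Theorem follows. ∎
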